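# Tilting complexes on threefolds obtained by blow-ups and flops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct tilting complexes on smooth projective threefolds obtained, from a threefold with a tilting bundle, by blow-ups and flops. The flops may be of any type and in any number. The only restriction is a bound on how deeply the two operations are nested.

## 1. Introduction

All varieties are projective over $\mathbb C$, and *threefold* means smooth projective threefold. We write $D(X)$ for the bounded derived category of coherent sheaves on $X$, and $\operatorname{Hom}^j(A,B)$ for $\operatorname{Hom}(A,B[j])$.

### 1.1. About tilting objects

An object $T$ of $D(X)$ is *tilting* if it generates $D(X)$ under shifts, cones and direct summands, and if $\operatorname{Hom}^j(T,T)=0$ for all $j\neq0$. Such an object identifies $D(X)$ with the bounded derived category of the finite-dimensional algebra $\operatorname{End}(T)$. The following existence results are the closest to ours.

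* Smooth projective rational surfaces have tilting bundles [HP14].
* If a smooth variety and a smooth subvariety both have tilting bundles, so does the blow-up. It follows that a Fano threefold has a tilting bundle if and only if $b_3=0$ [Bak].
* Threefolds related by flops have equivalent derived categories [Bri02]. Hence a flop of a threefold with a tilting bundle has a tilting complex.

Bakhtary conjectures that every rational threefold with $b_3=0$ has a tilting bundle [Bak, Conjecture 8.3]. This includes all toric threefolds.

A natural approach is to alternate blow-ups and flops, but the last two results above cannot be alternated. A flop produces a complex, whereas the blow-up theorem needs a bundle. Whether the existence of tilting *complexes* is preserved by blow-ups is a question of Novaković; see [Bak, Section 1].

### 1.2. Results of the paper

A *flop sequence* $\varphi:X\dashrightarrow X'$ is a composite of finitely many flops between threefolds. Let $U\subset X$ be the open set of points whose successive images avoid all the flopping curves. We put $\Gamma=X\setminus U$ and $\Gamma'=X'\setminus\varphi(U)$. Both have dimension at most one.

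**Definition 1.1.** A *chain* is a sequence of threefolds $X_0,\dots,X_r$ in which $X_0$ has a tilting bundle and each step is of one of the two kinds below. Its *depth functions* $\delta_i:X_i(\mathbb C)\to\mathbb N$ are defined by $\delta_0=0$ and the following rules.

**Case (1):** $\pi:X_{i+1}\to X_i$ is the blow-up of a point or of a smooth rational curve $Z$, with exceptional divisor $E$. Then $\delta_{i+1}=\delta_i\circ\pi$ outside $E$, and $\delta_{i+1}=\max_Z\delta_i$ on $E$.

**Case (2):** $\varphi:X_i\dashrightarrow X_{i+1}$ is a flop sequence. Then $\delta_{i+1}=\delta_i\circ\varphi^{-1}$ outside $\Gamma'$. On $\Gamma'$ it is the constant
$$\max\Big(\max_\Gamma\delta_i,\ \ 1+\max_{C\subset\Gamma}\ \min_C\delta_i\Big),$$
where $C$ runs over the irreducible curves in $\Gamma$.

A whole flop sequence therefore raises the maximal depth by at most one, even when curves created by some of its flops are flopped again.

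**Theorem 1.2.** *Let $X_0,\dots,X_r$ be a chain in which the depth is at most $4$ on the center of every blow-up. Then $X_r$ has a tilting object. Near each point $x$, this object is a complex of vector bundles in degrees $-\delta_r(x),\dots,0$.*

**Corollary 1.3.** *Let $X_0$ be a threefold with a tilting bundle.*

1. *Every threefold $X$ related to $X_0$ by a flop sequence has a torsion-free tilting sheaf.*
2. *Every iterated blow-up of such an $X$ along points and smooth rational curves has a tilting sheaf.*
3. *The last term of a chain has a tilting object whenever at most four flop sequences precede the last blow-up. The centers are arbitrary points and smooth rational curves.*

**Remark 1.4.** These results fall short of Bakhtary's conjecture, even for toric threefolds. We obtain sheaves and complexes rather than bundles, and we have not been able to remove the bound on the depth. We answer Novaković's question only in dimension three, for centers as above and for tilting complexes with at most five terms near the center (Proposition 4.2).

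Section 2 recalls perverse sheaves for flops and a gluing construction. In Section 3 we show that any flop sequence is realized by an equivalence sending points to two-term complexes, and we deduce that it lengthens a tilting complex by at most one term. Section 4 treats blow-ups, and Section 5 proves the statements above.

## 2. Some known results on derived categories of threefolds

Functors between derived categories are derived, and $T^\vee$ is the derived dual. The dual of a tilting object is tilting, and so is its twist by a line bundle.

### 2.1. Fibers of complexes

We write $T(x)$ for the derived fiber of $T$ at a point $x$. By taking minimal free complexes, one sees that $T(x)$ has cohomology only in degrees $[a,b]$ if and only if $T$ is, near $x$, a complex of vector bundles in these degrees. In particular, $T$ lies in $D^{\le0}$ if and only if all its fibers do.

**Definition 2.1.** Given $\delta:X(\mathbb C)\to\mathbb N$, we call $T$ *$\delta$-bounded* if every $T(x)$ has cohomology only in degrees $[-\delta(x),0]$.

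### 2.2. Torsion pairs and flops

A torsion pair $(\mathcal T,\mathcal F)$ in the heart $\mathcal H$ of a bounded t-structure defines a new heart $\langle\mathcal F[1],\mathcal T\rangle$. It consists of the objects with $H^{-1}\in\mathcal F$, $H^0\in\mathcal T$ and no other cohomology [HRS96].

Conversely, suppose that a heart $\mathcal H'$ satisfies $\mathcal H^{\le-1}\subset\mathcal H'^{\le0}\subset\mathcal H^{\le0}$. Then it arises in this way from the pair $(\mathcal H\cap\mathcal H',\ \mathcal H\cap\mathcal H'[-1])$ [Pol07, Lemma 1.1.2].

A *flop* is a diagram $X\xrightarrow{f}Y\xleftarrow{f^+}X^+$ of small $K$-trivial contractions of relative Picard number one, such that the strict transform of an $f$-ample divisor is $f^+$-anti-ample. Let $\mathcal C$ be the category of sheaves $M$ on $X$ with $R^0f_*M=R^1f_*M=0$. There are two torsion pairs in $\operatorname{Coh}X$:
$$\mathcal T_0=\{R^1f_*=0\},\qquad \mathcal F_0=\{R^0f_*=0,\ \operatorname{Hom}(\mathcal C,-)=0\},$$
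$$\mathcal T_{-1}=\{R^1f_*=0,\ \operatorname{Hom}(-,\mathcal C)=0\},\qquad \mathcal F_{-1}=\{R^0f_*=0\}.$$
They give the hearts of perverse sheaves ${}^p\!\operatorname{Per}(X/Y)=\langle\mathcal F_p[1],\mathcal T_p\rangle$ [VdB04, Section 3.1].

**Theorem 2.2** ([Bri02], [Che02], [VdB04]). *There is a Fourier–Mukai equivalence $\Phi:D(X)\to D(X^+)$, with kernel supported on $X\times_YX^+$, which is the identity away from the exceptional curves and satisfies*
$$f^+_*\circ\Phi\simeq f_*,\qquad \Phi\big({}^0\!\operatorname{Per}(X/Y)\big)={}^{-1}\!\operatorname{Per}(X^+/Y).$$

### 2.3. Gluing

The next construction is due to Liu, Vitória and Yang [LVY14]. We use it in the form given in [Bak, Section 3], which also introduced the idea of reading its two triangles on fibers.

For an object $P$, let $\mathcal P^{\le0}$ and $\mathcal P^{\ge0}$ be the extension closures of the direct summands of the objects $P[k]$ with $k\ge0$ and $k\le0$ respectively.

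**Lemma 2.3.** *Suppose that $\operatorname{Hom}^{\ne0}(P,P)=0$, $\operatorname{Hom}^{>0}(S,S)=0$ and $\operatorname{Hom}^*(S,P)=0$. Let $Q\to S\to R$ be a triangle with $Q$ generated by $P$ and $\operatorname{Hom}^*(P,R)=0$. Then there are triangles*
$$S\to V\to B,\qquad A\to V\to R,\qquad A\in\mathcal P^{\le0},\quad B\in\mathcal P^{\ge0},\tag{2.1}$$
*such that $\operatorname{Hom}^{>0}(P\oplus V,P\oplus V)=0$. If moreover*
$$\operatorname{Hom}^{<0}(P,S)=\operatorname{Hom}^{<0}(R,S)=\operatorname{Hom}^{<0}(R,P)=0,\tag{2.2}$$
*then $\operatorname{Hom}^{<0}(P\oplus V,P\oplus V)=0$ as well.*

*Proof.* The subcategory generated by $P$ is the homotopy category of bounded complexes of summands of sums of $P$. Cutting $Q$ between degrees $0$ and $1$ gives a triangle $B[-1]\to Q\to A$. Let $V$ be the cone of $B[-1]\to Q\to S$. The octahedral axiom gives (2.1).

For $j>0$ we have
$$\operatorname{Hom}^j(V,P)=\operatorname{Hom}^j(B,P)=0,\qquad \operatorname{Hom}^j(P,V)=\operatorname{Hom}^j(P,A)=0.$$
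The first vanishing implies $\operatorname{Hom}^j(V,A)=0$. Also $\operatorname{Hom}^j(V,R)=\operatorname{Hom}^j(S,R)=\operatorname{Hom}^j(S,S)=0$. Hence $\operatorname{Hom}^j(V,V)=0$.

For negative degrees, filter the source by $P,A,R$ and the target by $P,S,B$. All the resulting groups vanish, by (2.2) and because $\operatorname{Hom}^{<0}(P,P)=0$. ∎

## 3. Sequences of flops

### 3.1. A heart preserved by all flops

We choose the equivalence at each flop so that one heart of one-dimensional objects is preserved throughout. The method is that of Toda's work on stability of one-dimensional sheaves under flops [Tod08]. We give a direct argument, which needs no Calabi–Yau assumption.

Let $D_1(X)\subset D(X)$ consist of the objects whose support has dimension at most one, and let $\operatorname{Coh}_1X$ be its standard heart. An object $M\in D_1(X)$ has a one-cycle $[M]$.

Call $\beta\in N^1(X)_{\mathbb R}$ *generic* if it is nonzero on every nonzero integral class of $N_1(X)$. For such a class, put
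$$\theta(M)=\big(\chi(X,M),\ \beta\cdot[M]\big)\in\mathbb R^2,$$
where $\mathbb R^2$ is ordered lexicographically. The function $\theta$ is additive, and it is nonzero on every nonzero sheaf of $\operatorname{Coh}_1X$.

Let $\mathcal T\subset\operatorname{Coh}_1X$ consist of the sheaves whose nonzero quotients all have $\theta>0$. Let $\mathcal F$ consist of those whose nonzero subsheaves all have $\theta<0$.

**Lemma 3.1.** *The pair $(\mathcal T,\mathcal F)$ is a torsion pair. Zero-dimensional sheaves lie in $\mathcal T$, so the nonzero sheaves of $\mathcal F$ are pure of dimension one.*

*Proof.* The class $\mathcal T$ is closed under quotients and extensions, and $\operatorname{Hom}(\mathcal T,\mathcal F)=0$. Since $\operatorname{Coh}_1X$ is noetherian, it remains to show that a sheaf $M\notin\mathcal F$ has a nonzero subsheaf in $\mathcal T$.

The subsheaves of $M$ have $\chi\le h^0(M)$ and only finitely many cycles. Hence $\theta$ attains its maximum on some subsheaf $N$, and this maximum is positive. For $N'\subsetneq N$ we have $\theta(N/N')=\theta(N)-\theta(N')\ge0$, and this value is nonzero. So $N\in\mathcal T$. The last assertion is clear. ∎

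Put $\mathcal A(X,\beta)=\langle\mathcal F[1],\mathcal T\rangle$. This heart of $D_1(X)$ contains all skyscraper sheaves, and $\theta$ is positive on its nonzero objects.

**Lemma 3.2.** *Let $f:X\to Y$ be a flopping contraction. Put $p=0$ if $\beta$ is positive on the contracted curves, and $p=-1$ otherwise. Let $\mathcal H={}^p\!\operatorname{Per}(X/Y)\cap D_1(X)$. Then $\mathcal A(X,\beta)$ is the tilt of $\mathcal H$ at the torsion class*
$$\{M\in\mathcal H\mid\theta(N)>0\text{ for every nonzero quotient }N\text{ of }M\text{ in }\mathcal H\}.\tag{3.1}$$

*Proof.* The pair $(\mathcal T_p,\mathcal F_p)$ restricts to $\operatorname{Coh}_1X$, and $\mathcal H$ is the corresponding tilt.

Let $M$ be a nonzero sheaf in $\mathcal F_p$. Since $R^0f_*M=0$, it is supported on contracted curves, and $\chi(M)=-h^0(R^1f_*M)\le0$. If $\chi(M)=0$, then $M\in\mathcal C$. This is impossible for $p=0$, and for $p=-1$ we have $\beta\cdot[M]<0$. Thus $\theta(M)<0$ in all cases. Since $\mathcal F_p$ is closed under subsheaves, we get $\mathcal F_p\subset\mathcal F$, and hence $\mathcal T\subset\mathcal T_p$.

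Writing $\mathcal A=\mathcal A(X,\beta)$, we obtain
$$\mathcal H^{\le-1}\subset D_1^{\le-1}\subset\mathcal A^{\le0}\subset\mathcal H^{\le0}.$$
So $\mathcal A$ is the tilt of $\mathcal H$ at a torsion pair $(\mathcal T',\mathcal F')$. The function $\theta$ is positive on the nonzero objects of $\mathcal T'$ and negative on those of $\mathcal F'$. Quotients of objects of $\mathcal T'$ stay in $\mathcal T'$, while any other object has a nonzero quotient in $\mathcal F'$. Therefore $\mathcal T'$ is the class (3.1). ∎

**Proposition 3.3.** *Let $\varphi:X\dashrightarrow X'$ be a flop sequence. There is a Fourier–Mukai equivalence $\Psi:D(X')\to D(X)$ with the following properties.*

1. *For $x\notin\Gamma'$, we have $\Psi(\mathcal O_x)=\mathcal O_{\varphi^{-1}(x)}$.*
2. *For $x\in\Gamma'$, the object $\Psi(\mathcal O_x)$ is supported on $\Gamma$ and has cohomology only in degrees $-1$ and $0$. Its cohomology sheaf in degree $-1$ has no nonzero zero-dimensional subsheaf.*

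*Proof.* Choose a generic class $\beta$ on $X$. Its strict transforms on the other models are generic, because flops identify the spaces $N^1_{\mathbb Q}$.

Consider one flop of the sequence. The class $\beta$ is positive on the contracted curves on one side and negative on the other. Take the equivalence $\Phi$ of Theorem 2.2 from the positive side to the negative side. It preserves $D_1$, and it identifies the two hearts $\mathcal H$ of Lemma 3.2.

It also preserves $\theta$. For $\chi$ this follows from $f^+_*\Phi\simeq f_*$. For the second coordinate, choose a real $K$-theory class $G$ of rank zero with $c_1(G)=-\beta$. Riemann–Roch gives $\beta\cdot[M]=\chi(G,M)$. Since $\Phi$ is the identity in codimension one, $\Phi G$ has rank zero and $-c_1(\Phi G)$ is the strict transform of $\beta$. Finally $\chi(G,M)=\chi(\Phi G,\Phi M)$.

By Lemma 3.2, $\Phi$ identifies the two hearts $\mathcal A$. Composing these equivalences or their inverses gives $\Psi$ with $\Psi(\mathcal O_x)\in\mathcal A(X,\beta)$ for all $x$.

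Property (1) is clear. If $x\in\Gamma'$, then $\Psi(\mathcal O_x)$ is orthogonal to all skyscraper sheaves of $U$, so it is supported on $\Gamma$. The rest of (2) follows from Lemma 3.1. ∎

### 3.2. Transport of tilting objects

**Proposition 3.4.** *Let $X\dashrightarrow X'$ be a flop sequence, and let $\delta'$ be obtained from a bounded function $\delta$ by the rule of Case (2). If $X$ has a $\delta$-bounded tilting object $T$, then $X'$ has a $\delta'$-bounded tilting object.*

*Proof.* Let $\mathcal K\in D(X'\times X)$ be the kernel of $\Psi$, and let $p,q$ be the projections to $X'$ and $X$. The derived restriction of $\mathcal K$ to $\{x\}\times X$ is $\mathcal K_x=\Psi(\mathcal O_x)$. All these lie in $D^{\le0}$, so $\mathcal K\in D^{\le0}$.

Fix an ample line bundle $L$ on $X$ and put
$$T'=p_*\big(\mathcal K\otimes q^*(T\otimes L^m)\big).$$
The inverse of $\Psi$ has kernel $\mathcal K^\vee\otimes q^*\omega_X[3]$. Grothendieck duality therefore gives $T'\simeq\big(\Psi^{-1}(T^\vee\otimes L^{-m})\big)^\vee$, so $T'$ is tilting for every $m$.

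The complex $\mathcal K\otimes q^*T$ lies in $D^{\le0}$. Apply relative Serre vanishing to its finitely many cohomology sheaves. This gives $T'\in D^{\le0}$ for $m\gg0$, and we fix such an $m$.

It remains to bound from below the fibers
$$T'(x)=R\Gamma(X,\mathcal K_x\otimes T\otimes L^m).$$
For $x\notin\Gamma'$, this is the corresponding fiber of $T$. Let $x\in\Gamma'$ and $e=\delta'(x)$. It suffices to prove that $\mathcal K_x\otimes T\in D^{\ge-e}$.

Locally along $\Gamma$, the object $T$ is a complex of vector bundles $T^{-e}\to\dots\to T^0$. Hence $\mathcal H^0(\mathcal K_x)\otimes T\in D^{\ge-e}$.

Put $N=\mathcal H^{-1}(\mathcal K_x)$. Locally, $\mathcal H^{-e}(N\otimes T)$ is a subsheaf of $N\otimes T^{-e}$, so it has no nonzero zero-dimensional subsheaf. On the other hand, every irreducible curve in $\Gamma$ contains a point where $\delta\le e-1$. So this sheaf vanishes at the general point of every such curve, and it must be zero. Thus $N[1]\otimes T\in D^{\ge-e}$, and the bound follows. ∎

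## 4. Blow-ups

Let $\pi:X\to Y$ be the blow-up of a threefold along a point or a smooth rational curve $Z$. Let $\iota:E\to X$ be the exceptional divisor and $\rho:E\to Z$ its projection. Define a sheaf $F$ on $X$ as follows.

* If $Z\simeq\mathbb P^1$, put $G=\mathcal O_Z(m)\oplus\mathcal O_Z(m+1)$ and $F=\iota_*\rho^*G$. The integer $m$ will be chosen later.
* If $Z$ is a point, put $F=\mathcal O_E\oplus\mathcal O_{2E}$.

**Lemma 4.1.** *The sheaf $F$ has the following properties.*

1. *$\operatorname{Hom}^*(F,\pi^*D(Y))=0$, and $F$ and $\pi^*D(Y)$ generate $D(X)$.*
2. *$\operatorname{Hom}^{>0}(F,F)=0$.*
3. *$M=\pi_*F$ is a sheaf supported on $Z$, and the cone of the counit $\pi^*M\to F$ lies in $D^{\le-1}$.*
4. *The fibers of $F$ vanish outside $E$ and lie in degrees $-1,0$ on $E$.*

*Proof.* Assertion (1) is Orlov's blow-up formula [Orl92]. In the point case, note that $F$ generates the same subcategory as $\mathcal O_E$ and $\mathcal O_E(-E)$. Assertion (4) holds because $F$ is locally a sum of structure sheaves of Cartier divisors.

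If $Z$ is a curve, then $\iota_*\rho^*$ is fully faithful, which gives (2). Moreover $M=G$, and the counit is an isomorphism on $\mathcal H^0$. This gives (3).

If $Z$ is a point with ideal $\mathfrak m$, then $M=\mathcal O/\mathfrak m\oplus\mathcal O/\mathfrak m^2$. The counit is again surjective on $\mathcal H^0$, which gives (3). For $k,l\in\{1,2\}$, assertion (1) yields
$$\operatorname{Hom}^j(\mathcal O_{kE},\mathcal O_{lE})=\operatorname{Hom}^{j+1}(\mathcal O_{kE},\mathcal O_X(-lE))=H^j\big(\mathcal O_{kE}((k-l)E)\big).$$
The last sheaf is filtered by line bundles of degree at least $-1$ on $E\simeq\mathbb P^2$. It therefore has no higher cohomology, which proves (2). ∎

**Proposition 4.2.** *Suppose that $Y$ has a $\delta$-bounded tilting object $T$, and that $d=\max_Z\delta\le4$. Let $\delta'$ be given by the rule of Case (1). Then $X$ has a $\delta'$-bounded tilting object with $\pi^*T$ as a direct summand.*

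*Proof.* Locally along $Z$, the dual $T^\vee$ is a complex of vector bundles in degrees $0,\dots,d$. We can therefore arrange that
$$\operatorname{Hom}^k(T,M\otimes\omega_Y)=0\quad\text{for all }k>d.\tag{4.1}$$
For a point this is automatic. For a curve it holds when $m\gg0$, by Serre vanishing on $Z$.

Put $s=1$ if $d=0$, and $s=0$ otherwise. Then
$$d+s\le4,\qquad -d\le s-1\le0.\tag{4.2}$$
Set $P=\pi^*T$, $S=F[-s]$ and $Q=\pi^*M[-s]$, and let $R$ be the cone of the counit $Q\to S$. Then $\pi_*R=0$ and $R\in D^{\le s-1}$. By Lemma 4.1, Lemma 2.3 applies and produces an object $V$. The sum $P\oplus V$ generates $S$, and hence generates $D(X)$.

We check (2.2). The first two groups vanish because $P,R\in D^{\le0}$ and $S\in D^{\ge0}$. For the third, we use $\operatorname{Hom}^*(S,P)=0$, the full faithfulness of $\pi^*$ and Serre duality:
$$\operatorname{Hom}^j(R,P)=\operatorname{Hom}^{j-1}(Q,P)=\operatorname{Hom}^{j-1+s}(M,T)=\operatorname{Hom}^{4-s-j}(T,M\otimes\omega_Y)^*.$$
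If $j<0$, then $4-s-j>d$ by (4.2), and the group vanishes by (4.1). So $P\oplus V$ is tilting.

It remains to bound the fibers. The object $P$ is $(\delta\circ\pi)$-bounded, and $\delta\circ\pi\le\delta'$. In the triangle $A\to V\to R$, both outer terms lie in $D^{\le0}$, so $V$ does too.

Now use the triangle $S\to V\to B$. The fiber $B(x)$ lies in degrees at least $-\delta(\pi(x))$. The fiber $S(x)$ is zero outside $E$, and on $E$ it lies in degrees at least $s-1\ge-d$. Hence $V(x)$ lies in degrees at least $-\delta'(x)$. ∎

## 5. Proof of Theorem 1.2 and Corollary 1.3

A tilting bundle on $X_0$ is $\delta_0$-bounded. By Propositions 3.4 and 4.2 and induction, every $X_i$ has a $\delta_i$-bounded tilting object. This proves Theorem 1.2.

A blow-up does not raise the maximum of the depth, and a flop sequence raises it by at most one. This gives part (3) of the corollary.

In parts (1) and (2), the depth is at most $1$ everywhere and is zero on a dense open set. The tilting object is therefore locally a map of vector bundles $T^{-1}\to T^0$ that is generically injective. Such a map is injective, so the object is a sheaf of projective dimension at most one. This proves (2).

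The associated points of such a sheaf have codimension at most one. In part (1) the sheaf is also locally free outside $\Gamma'$, which has codimension at least two. It is therefore torsion-free. ∎

## References

[Bak] P. Bakhtary, *Tilting bundles on blowups along smooth centers*, arXiv:2612.43269.

[Bri02] T. Bridgeland, *Flops and derived categories*, Invent. Math. **147** (2002), 613–632.

[Che02] J.-C. Chen, *Flops and equivalences of derived categories for threefolds with only terminal Gorenstein singularities*, J. Differential Geom. **61** (2002), 227–261.

[HP14] L. Hille and M. Perling, *Tilting bundles on rational surfaces and quasi-hereditary algebras*, Ann. Inst. Fourier **64** (2014), 625–644.

[HRS96] D. Happel, I. Reiten and S. Smalø, *Tilting in abelian categories and quasitilted algebras*, Mem. Amer. Math. Soc. **120** (1996), no. 575.

[LVY14] Q. Liu, J. Vitória and D. Yang, *Gluing silting objects*, Nagoya Math. J. **216** (2014), 117–151.

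[Orl92] D. Orlov, *Projective bundles, monoidal transformations, and derived categories of coherent sheaves*, Izv. Ross. Akad. Nauk Ser. Mat. **56** (1992), 852–862.

[Pol07] A. Polishchuk, *Constant families of t-structures on derived categories of coherent sheaves*, Mosc. Math. J. **7** (2007), 109–134.

[Tod08] Y. Toda, *Birational Calabi–Yau threefolds and BPS state counting*, Commun. Number Theory Phys. **2** (2008), 63–112.

[VdB04] M. Van den Bergh, *Three-dimensional flops and noncommutative rings*, Duke Math. J. **122** (2004), 423–455.
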